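\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{microtype}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}

\title{A short proof that $d(d+1)$-connected graphs\\ are globally rigid in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vill\'anyi \cite{Vil} showed that $d(d+1)$-connectivity forces a graph to be rigid, and even
globally rigid, in $\R^d$. We give a short proof of both statements, starting from the
definitions. Two equivalent frameworks are combined into one framework in $\R^{2d}$, and the
rank of its rigidity matrix is estimated in two ways. The proof needs no results on the
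rigidity matroid, Henneberg operations or weakly globally linked pairs.
\end{abstract}

\section{Introduction}

In the plane, connectivity six is enough for rigidity\footnote{The terminology is explained in
Section \ref{sec:pre}.}, by a 1982 result of Lov\'asz and Yemini \cite{LY}, and for global
rigidity, by a 2005 result of Jackson and Jord\'an \cite{JJ}. Lov\'asz and Yemini suggested that
$d(d+1)$ plays the role of six in $\R^d$, and they showed by examples that for $d\geq 2$ no
smaller number can. Connelly, Jord\'an and Whiteley \cite{CJW} made the corresponding conjecture
for global rigidity. Both conjectures were settled by Vill\'anyi \cite{Vil} in 2023.

We give a simpler proof of his two theorems, valid for every $d\geq 1$.

\begin{theorem}\cite{Vil}\label{thm:rigid}
If a graph $G$ is $d(d+1)$-connected, then $G$ is rigid in $\R^d$.
\end{theorem}

\begin{theorem}\cite{Vil}\label{thm:global}
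If a graph $G$ is $d(d+1)$-connected, then $G$ is globally rigid in $\R^d$.
\end{theorem}

The original proof of Theorem \ref{thm:global} studies an extremal counterexample. Two results
of Jord\'an and Vill\'anyi \cite{JV} on weakly globally linked pairs are used to control how the
maximal cliques in a neighbourhood intersect. A lemma on set systems, a random ordering of the
vertices and the Henneberg operations then produce an independent set of the rigidity matroid
that is too large to exist. This method was developed into a theory of rank contributions of
vertices by Jackson, Jord\'an and Vill\'anyi \cite{JJV} and by Jord\'an, Liu and Vill\'anyi
\cite{JLV}. It was applied to other matroids by Garamv\"olgyi \cite{GarLY} and to
vertex-transitive graphs by El Saliby \cite{ES}. We know of no earlier proof of Theorem
\ref{thm:global} that departs from this scheme.

Our proof fixes a generic framework $(G,p)$ and an equivalent framework $(G,q)$, and examines
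the edge vectors of the map $(p,q)\colon V\to\R^{2d}$. If the edge vectors at some vertex span
only $d$ dimensions, then $p$ and $q$ are congruent around that vertex, and induction applies.
If there is no such vertex, then a block triangular form shows that the rigidity matrix of
$(p,q)$ has rank at least $d|V|$, which is impossible. This alternative replaces the weakly
globally linked pairs, the analysis of cliques and the Henneberg operations. The lemma on set
systems is replaced by a telescoping product. Apart from linear algebra, the only outside fact
we use is that derivations of fields of characteristic zero can be extended.

Several ingredients are borrowed. The random ordering, the bound $i/k$ in Lemma \ref{lem:comb}
and the computation in Lemma \ref{lem:exp} come from \cite{Vil}. Lemma \ref{lem:rank} is a form
of Connelly's result that the equilibrium stresses of a generic framework are shared by all
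equivalent frameworks, and Lemma \ref{lem:local} is his ``conic at infinity'' argument, applied
at a single vertex \cite{Con}. We prove both lemmas in full. Stresses have been used to show
that individual distances are preserved in \cite{GarSL,GJJ}. The induction step, in which a
vertex is traded for a clique on its neighbours, appears in the work of Tanigawa \cite{Tan}.
Placing two configurations together in $\R^{2d}$ is also a known device, see, e.g., \cite{BC}.

Section \ref{sec:pre} contains the definitions and three lemmas. Theorem \ref{thm:global} is
proved in Section \ref{sec:proof}. It implies Theorem \ref{thm:rigid}, since a globally rigid
framework is rigid by definition. Section \ref{sec:ext} shows that the same argument tolerates
the removal of $\binom{d+1}{2}-1$ edges, and Section \ref{sec:rem} contains two remarks.

\section{Preliminaries}\label{sec:pre}

Throughout the paper, $d\geq 1$ is fixed and $D=\binom{d+1}{2}$, so that $d(d+1)=2D$. Graphs are
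finite and simple. A graph is \emph{$k$-connected} if it has more than $k$ vertices and cannot be
disconnected by deleting fewer than $k$ of them. We write $N_G(v)$ for the set of neighbours of
$v$, and $N_G[v]=N_G(v)\cup\{v\}$. The \emph{rank} of a set of vectors is the dimension of its
linear span.

\subsection{Rigidity and global rigidity}

A graph $G=(V,E)$ together with a map $p\colon V\to\R^d$ is a \emph{framework} in $\R^d$.
Consider the equations
\begin{equation}\label{eq:dist}
\|p(u)-p(v)\|^2=\|q(u)-q(v)\|^2 .
\end{equation}
We call $(G,p)$ and $(G,q)$ \emph{equivalent} if \eqref{eq:dist} holds for all $uv\in E$, and
\emph{congruent} if it holds for all $u,v\in V$. In particular, they are congruent if
$q=\varphi\circ p$ for an \emph{isometry} $\varphi$, that is, a map $x\mapsto Ax+b$ with $A$
orthogonal. If all frameworks in $\R^d$ that are equivalent to $(G,p)$ are congruent to it, then
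$(G,p)$ is \emph{globally rigid}. If this holds for those $(G,q)$ with $q$ in some neighbourhood
of $p$, then $(G,p)$ is \emph{rigid}.

We call $p$, and also $(G,p)$, \emph{generic} if the $d|V|$ coordinates of $p$ are algebraically
independent over $\Q$. The graph $G$ is \emph{(globally) rigid in $\R^d$} if all its generic
frameworks in $\R^d$ are (globally) rigid. It would be equivalent to require this of one generic
framework \cite{AR,Con,GHT}, but we shall not need that fact. Note that if $p$ is generic and
$v\in V$, then the coordinates of the vectors $p(u)-p(v)$, $u\neq v$, are algebraically
independent as well. Hence any $d$ or fewer of these vectors are linearly independent.

For a map $w\colon V\to\R^m$, the \emph{rigidity matrix} $R(G,w)$ has a row for each edge and $m$
columns for each vertex. The row of $uv$ has $w(u)-w(v)$ in the columns of $u$, has $w(v)-w(u)$
in the columns of $v$, and is zero elsewhere. Thus, for $x\colon V\to\R^m$, the entry of
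$R(G,w)x$ at $uv$ is $\langle w(u)-w(v),\,x(u)-x(v)\rangle$. The constant maps $x$ lie in the
kernel, so every framework $(G,q)$ in $\R^d$ satisfies
\begin{equation}\label{eq:trivial}
\rank R(G,q)<d|V|.
\end{equation}

\subsection{Pairs of equivalent frameworks}\label{sec:pairs}

In this subsection $(G,p)$ and $(G,q)$ are equivalent frameworks in $\R^d$, and $p$ is generic.
Nothing further is assumed about $q$. Define
\[
w\colon V\to\R^{2d},\quad w(v)=(p(v),q(v)),\qquad\text{and}\qquad
X(v)=\{w(u)-w(v): u\in N_G(v)\}.
\]
Looking at the first $d$ coordinates, we see that $|X(v)|=\deg_G(v)$ and that any $d$ or fewer
vectors of $X(v)$ are linearly independent.

\begin{lemma}\label{lem:rank}
$\rank R(G,w)=\rank R(G,q)$.
\end{lemma}

\begin{proof}
The columns of $R(G,w)$ are those of $R(G,p)$ together with those of $R(G,q)$. So it suffices to
show that each column of $R(G,p)$ lies in the column space of $R(G,q)$.

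Take the column that belongs to a coordinate $t$ of $p$. As $p$ is generic, $\Q(p)$ is a field of
rational functions in the coordinates of $p$, and $\partial/\partial t$ is a derivation of it.
A derivation of a field of characteristic zero extends to every finitely generated extension
field \cite[Chapter VIII, \S5]{Lang}. Let $\delta$ be an extension of $\partial/\partial t$ to
$\Q(p,q)\subseteq\R$, and let $\delta p,\delta q\colon V\to\R^d$ be obtained by applying $\delta$
to every coordinate. Applying $\delta$ to \eqref{eq:dist} for each $uv\in E$, and dividing by
two, gives
\[
R(G,p)\,\delta p=R(G,q)\,\delta q .
\]
Here $\delta p$ is the unit vector that belongs to $t$, so the left-hand side is the chosen
column.
\end{proof}

\begin{lemma}\label{lem:local}
If $\deg_G(v)\geq D$ and $\rank X(v)=d$, then there is an isometry $\varphi$ such that
$q=\varphi\circ p$ on $N_G[v]$.
\end{lemma}

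\begin{proof}
The projection to the first $d$ coordinates maps the $d$-dimensional span of $X(v)$ onto $\R^d$.
Hence this span equals $\{(x,Ax):x\in\R^d\}$ for some $d\times d$ matrix $A$. Writing
$x_u=p(u)-p(v)$, we obtain $q(u)-q(v)=Ax_u$ for all $u\in N_G(v)$. By \eqref{eq:dist}, the
symmetric matrix $B=A^{\mathsf T}A-I$ satisfies $x_u^{\mathsf T}Bx_u=0$ for all $u\in N_G(v)$.

Any $D$ of these equations form a square linear system in the $D$ entries of $B$ on and above
the diagonal. Its determinant is an integer polynomial in the coordinates of the vectors $x_u$.
This polynomial is not identically zero, because the system given by the $D$ vectors $e_a+e_b$,
$1\leq a\leq b\leq d$, has only the zero solution. By genericity the determinant is non-zero, and
so $B=0$. Thus $A$ is orthogonal, and we can take $\varphi(x)=q(v)+A(x-p(v))$.
\end{proof}

\subsection{A combinatorial lemma}

\begin{lemma}\label{lem:comb}
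Let $X$ be a set of $k$ vectors, any $d$ of which are linearly independent, with $\rank X>d$.
For $d+1\leq i\leq k$, a uniformly random $i$-element subset of $X$ has rank greater than $d$
with probability at least $i/k$.
\end{lemma}

\begin{proof}
Call a subset of $X$ \emph{good} if its rank is greater than $d$. A good set $Y$ with
$|Y|\geq d+2$ has at most one element $y$ for which $Y-y$ is not good. Indeed, if $y$ and $y'$
were two such elements, then $Y-y$ and $Y-y'$ would both have the same $d$-dimensional span as
$Y-y-y'$, and their union $Y$ would not be good.

Generate the random subset by deleting uniformly random elements of $X$ one at a time. A good
set of size $j\geq d+2$ stays good in the next step with probability at least $(j-1)/j$. So the
final set is good with probability at least $\prod_{j=i+1}^{k}\frac{j-1}{j}=\frac{i}{k}$.
\end{proof}

\section{Proof of Theorem \ref{thm:global}}\label{sec:proof}

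We keep the assumptions and the notation of Subsection \ref{sec:pairs}. For an ordering $\pi$ of
$V$, put
\[
X_\pi(v)=\{w(u)-w(v): u\in N_G(v),\ u\text{ comes before }v\text{ in }\pi\}.
\]

\begin{lemma}\label{lem:tri}
For every ordering $\pi$ of $V$, we have $\rank R(G,w)\geq\sum_{v\in V}\rank X_\pi(v)$.
\end{lemma}

\begin{proof}
Group the columns of $R(G,w)$ by vertices, group the rows by the later end-vertex of the
corresponding edge, and list the groups in the order $\pi$. The matrix becomes block lower
triangular, and the rows of the diagonal block of $v$ are the negatives of the vectors in
$X_\pi(v)$. The rank of a block triangular matrix is at least the sum of the ranks of its
diagonal blocks.
\end{proof}

\begin{lemma}\label{lem:exp}
Suppose that $\deg_G(v)\geq 2D$ and $\rank X(v)>d$. If the ordering $\pi$ is chosen uniformly at
random, then $\E(\rank X_\pi(v))\geq d$.
\end{lemma}

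\begin{proof}
Put $k=\deg_G(v)$ and $r=\rank X_\pi(v)$. The size of $X_\pi(v)$ is uniformly distributed on
$\{0,\dots,k\}$. Given that this size is $i$, the set $X_\pi(v)$ is a uniformly random
$i$-element subset of $X(v)$, and $\min(r,d)=\min(i,d)$. Therefore
\begin{equation}\label{eq:min}
\E(\min(r,d))=\frac{1}{k+1}\sum_{i=0}^{k}\min(i,d)=d-\frac{D}{k+1},
\end{equation}
while Lemma \ref{lem:comb} gives
\[
\Prob(r>d)\geq\frac{1}{k+1}\sum_{i=d+1}^{k}\frac{i}{k}=\frac12-\frac{D}{k(k+1)}.
\]
Adding these, we get $\E(r)\geq d+\frac12-\frac{D}{k}\geq d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
Let $G=(V,E)$ be $2D$-connected, and let $(G,p)$ and $(G,q)$ be equivalent frameworks in $\R^d$
with $p$ generic. We show by induction on $|V|$ that $q=\varphi\circ p$ for some isometry
$\varphi$.

All degrees in $G$ are at least $2D$. If $\rank X(v)>d$ held for every $v$, then Lemmas
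\ref{lem:rank}, \ref{lem:tri} and \ref{lem:exp} would give
\[
\rank R(G,q)=\rank R(G,w)\geq\sum_{v\in V}\E(\rank X_\pi(v))\geq d|V|,
\]
contrary to \eqref{eq:trivial}. So some vertex $v$ has $\rank X(v)=d$. By Lemma \ref{lem:local},
there is an isometry $\varphi$ with $q=\varphi\circ p$ on $N_G[v]$.

If $N_G[v]=V$, we are done, and this covers the base case $|V|=2D+1$. Otherwise $|V|\geq 2D+2$.
Form $G'$ from $G-v$ by making $N_G(v)$ a clique. Then $G'$ is $2D$-connected, since it has more
than $2D$ vertices, and a path of $G$ that passes through $v$ can bypass $v$ along an edge of
$G'$. Thanks to $\varphi$, the new edges also satisfy \eqref{eq:dist}. By induction, there is an
isometry $\psi$ with $q=\psi\circ p$ on $V-v$. The affine maps $\varphi$ and $\psi$ agree on
$p(N_G(v))$, which contains $d+1$ affinely independent points. Hence $\varphi=\psi$, and
$q=\varphi\circ p$ on all of $V$.
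\end{proof}

\section{Extending the results}\label{sec:ext}

The next theorem is \cite[Theorem 5.1]{Vil}, where the proof of (b) is sketched and the details
of (a) are left out. It is shown there that both bounds on $|F|$ are sharp. Our argument gives a
complete proof with little extra work.

We use two classical facts. First, every framework $(G,q)$ in $\R^d$ on at least $d+1$ vertices
satisfies
\begin{equation}\label{eq:maxwell}
\rank R(G,q)\leq d|V|-D.
\end{equation}
For generic $q$ see \cite{AR}. The general case follows because a minor that vanishes at a
generic point vanishes identically. Second, by a theorem of Hendrickson \cite{Hen}, if $G$ has at
least $d+2$ vertices and is globally rigid in $\R^d$, then $G-e$ is rigid in $\R^d$ for every
edge $e$.

\begin{theorem}\cite{Vil}
Let $G=(V,E)$ be a $d(d+1)$-connected graph and let $F\subseteq E$.

(a) If $|F|<\binom{d+1}{2}$, then $G-F$ is globally rigid in $\R^d$.

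(b) If $|F|\leq\binom{d+1}{2}$, then $G-F$ is rigid in $\R^d$.
\end{theorem}

\begin{proof}
By Hendrickson's theorem, (b) follows from (a). To prove (a), put $H=G-F$, and let $(H,p)$ and
$(H,q)$ be equivalent frameworks in $\R^d$ with $p$ generic. Define $w$, $X(v)$ and $X_\pi(v)$
with respect to $H$. Again we show by induction on $|V|$ that $q=\varphi\circ p$ for some isometry
$\varphi$.

Let $t_v<D$ be the number of edges of $F$ at $v$. Suppose that $\rank X(v)>d$ whenever $t_v=0$.
For these vertices $\E(\rank X_\pi(v))\geq d$ by Lemma \ref{lem:exp}. If $t_v\geq 1$, then
$\deg_H(v)\geq 2D-t_v\geq d$. Equation \eqref{eq:min} only requires the degree to be at least
$d$, so
\[
\E(\rank X_\pi(v))\geq d-\frac{D}{2D+1-t_v}\geq d-\frac{t_v}{2},
\]
where the last inequality is equivalent to $(t_v-1)(2D-t_v)\geq0$. Lemmas \ref{lem:rank} and
\ref{lem:tri} now yield $\rank R(H,q)\geq d|V|-|F|>d|V|-D$, contrary to \eqref{eq:maxwell}.

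Hence some vertex $v$ has $t_v=0$ and $\rank X(v)=d$. By Lemma \ref{lem:local}, there is an
isometry $\varphi$ with $q=\varphi\circ p$ on $N_H[v]=N_G[v]$. We finish as in the last paragraph
of Section \ref{sec:proof}. The induction hypothesis applies to $G'$ and $F$, because
$F\subseteq E(G')$ and all edges of $G'-F$ satisfy \eqref{eq:dist}.
\end{proof}

\section{Concluding remarks}\label{sec:rem}

\subsection{Graphs of large minimum degree}

In Section \ref{sec:proof}, connectivity serves only to keep the degrees large during the
induction. A single step of the proof gives the following statement. If $G$ has minimum degree at
least $d(d+1)$, and $(G,q)$ is equivalent to a generic framework $(G,p)$ in $\R^d$, then $p$ and
$q$ are congruent on $N_G[v]$ for some vertex $v$, which may depend on $q$.

\subsection{Abstract rigidity matroids}

Vill\'anyi's proof of Theorem \ref{thm:rigid} also applies to every 1-extendable abstract
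rigidity matroid \cite[Theorem 6.2]{Vil}. Our proof works with coordinates and does not give this
generalization. The argument of Lemma \ref{lem:comb} does carry over, however, and it shortens
the counting step there.

Let $H_1,\dots,H_s$ be proper subsets of a $k$-element set, any two of which share fewer than $d$
elements, and call a subset good if it lies in none of them. If $Y$ is good and $|Y|\geq d+2$,
then $Y-y$ fails to be good for at most one $y$, as otherwise two different sets $H_j$ would
share at least $d$ elements. The same telescoping product shows that, for $d+1\leq i\leq k$, at
most $(1-\frac ik)\binom ki=\binom{k-1}{i}$ subsets of size $i$ are not good. This implies
\cite[Lemma 2.5]{Vil}.

\end{document}
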